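\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\interp}[1]{\llbracket #1 \rrbracket}
\newcommand{\fit}[1]{\langle #1 \rangle}
\newcommand{\Ne}{\mathsf{Ne}}
\newcommand{\Cf}{\mathsf{Cf}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\timp}{\mathbin{\tilde{\Rightarrow}}}
\newcommand{\tand}{\mathbin{\tilde{\wedge}}}
\newcommand{\tor}{\mathbin{\tilde{\vee}}}
\newcommand{\ttop}{\tilde{\top}}
\newcommand{\tbot}{\tilde{\bot}}
\newcommand{\tfa}{\tilde{\forall}}
\newcommand{\tex}{\tilde{\exists}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,{\scriptstyle #3}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Truth-Table Proof That Super-Consistency\\
Implies Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

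\begin{document}
\maketitle

\begin{abstract}
We give a short proof of cut elimination for natural deduction modulo a
super-consistent theory. Each connective is interpreted by its truth table,
followed by an operator on sets of sequents that is the same for all
connectives. Cut-free proofs are then built by one argument, common to all the
rules, and all that is left to check for a particular rule is that it agrees
with the truth tables. We use no proof reduction, no Heyting algebra and only
one model.
\end{abstract}

\section{Introduction}

In {\em Deduction modulo} \cite{DHK,DW}, part of a theory is given by rewrite
rules, such as $x \in y \cap z \longrightarrow (x \in y \wedge x \in z)$, and
deductions are made up to the congruence that these rules generate. Whether
cuts can be eliminated depends on the rules. Modulo
$P \longrightarrow (P \imp Q)$, for example, $Q$ is provable but has no
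cut-free proof.

Dowek \cite{TVA} found a semantic criterion, {\em super-consistency}, which
asks for a model in every full, ordered and complete truth values algebra.
Girard's reducibility candidates \cite{Girard} form such an algebra, so the
criterion implies proof normalization, by a theorem of Dowek and Werner
\cite{DW}. Dowek and Hermant \cite{DH07,DH12} showed that, when only cut
elimination is wanted, sets of proofs can give way to sets of sequents. In
\cite{DH12}, a model valued in sets of sequents is turned into a second model,
valued in a Heyting algebra of contexts, to which the soundness theorem is
applied. The argument can also be viewed as a form of Tait's lemma \cite{Tait}
for sequents, as explained in \cite[Section 4.5]{Conv}. The classical sequent
calculus is treated in \cite{BHH,AH}.

With the operations on sequents of \cite{DH12}, both routes go through the
connectives twice, and build proofs each time. One first shows, with the
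introduction rules, that each operation only produces sequents that have a
cut-free proof. One then shows, for each elimination rule, what to do when its
major premise has a neutral proof.

In this paper we choose the operations differently, so that neither case
analysis is needed. We apply the truth table of the connective and pass the
result through a fixed operator, which keeps only sequents that have a cut-free
proof and adds those that have a neutral cut-free proof. The first case
analysis then holds by definition. In exchange, a cut-free proof must be
supplied whenever an introduction rule is interpreted. But at that point the
proof being interpreted tells us which rule to use, and it is enough to apply
that rule again. The same step disposes of all the neutral cases.

Several ingredients are borrowed. The use of sets of sequents that contain the
neutral ones as truth values is due to Dowek and Hermant, and the statement
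proved by induction is Tait's lemma. Forcing over contexts, between neutral and
normal proofs, is familiar from normalization by evaluation \cite{AHS}. Making
provability part of the definition of truth is the idea of the slash of Kleene
and Aczel \cite{Kleene,Aczel}; see \cite{Gallier} for a similar device in
reducibility. Reading a connective as its truth table at all later worlds goes
back to the modal and Kripke interpretations of intuitionistic logic, and is
done for arbitrary connectives in \cite{GH}. Our contribution is to gather
these devices in one operator, and to observe that the construction of cut-free
proofs then no longer depends on the rule.

Section \ref{sec:sc} fixes the definitions and Section \ref{sec:ce} contains
the proof. In Section \ref{sec:disc} we look at simple type theory and compare
the proof with the earlier ones.

\section{Super-Consistency}\label{sec:sc}

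The notions of this section are those of \cite{TVA,DH12}.

\subsection{Deduction Modulo}

We work in predicate logic with one or several sorts. Whatever is substituted
for a variable, or assigned to it, has the sort of this variable. Propositions
are taken up to renaming of bound variables, and substitution avoids capture.
Contexts are finite sets of propositions.

A {\em theory} consists of axioms and of a confluent rewrite system. Each
rewrite rule replaces either a term by a term, or an atomic proposition by a
proposition. We write $\equiv$ for the generated congruence, which is stable
under substitution. The axioms used in a proof are part of its context, so they
need no special treatment.

\begin{proposition}[Injectivity]\label{inj}
Let $\circ$ be a binary connective and $\mathsf{Q}$ a quantifier.
\begin{itemize}
\item If $A \circ B \equiv A' \circ B'$, then $A \equiv A'$ and $B \equiv B'$.
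\item If $\mathsf{Q}x\,A \equiv \mathsf{Q}y\,A'$, then $x$ and $y$ have the
same sort and $(t/x)A \equiv (t/y)A'$ for every term $t$.
\end{itemize}
\end{proposition}

\begin{proof}
By confluence, the two sides have a common reduct. No rewrite rule applies at
the root of a non-atomic proposition, so this reduct is reached by rewriting
the components separately.
\end{proof}

\begin{figure}[t]
\small
\[
\rl{}{\Gamma \vdash \ul{A}}{\text{axiom},\ A \in \Gamma}
\qquad
\rl{}{\Gamma \vdash \ul{\top}}{\top_i}
\qquad
\rl{\Gamma \vdash \ul{\bot}}{\Gamma \vdash C}{\bot_e}
\]
\[
\rl{\Gamma \vdash A \quad \Gamma \vdash B}
   {\Gamma \vdash \ul{A \wedge B}}{\wedge_i}
\qquad
\rl{\Gamma \vdash \ul{A \wedge B}}{\Gamma \vdash A}{\wedge_e}
\qquad
\rl{\Gamma \vdash \ul{A \wedge B}}{\Gamma \vdash B}{\wedge_e}
\]
\[
\rl{\Gamma \vdash A}{\Gamma \vdash \ul{A \vee B}}{\vee_i}
\qquad
\rl{\Gamma \vdash B}{\Gamma \vdash \ul{A \vee B}}{\vee_i}
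\qquad
\rl{\Gamma \vdash \ul{A \vee B} \quad \Gamma, A \vdash C \quad
    \Gamma, B \vdash C}{\Gamma \vdash C}{\vee_e}
\]
\[
\rl{\Gamma, A \vdash B}{\Gamma \vdash \ul{A \imp B}}{\imp_i}
\qquad
\rl{\Gamma \vdash \ul{A \imp B} \quad \Gamma \vdash A}
   {\Gamma \vdash B}{\imp_e}
\]
\[
\rl{\Gamma \vdash A}{\Gamma \vdash \ul{\forall x\,A}}
   {\forall_i,\ x \notin FV(\Gamma)}
\qquad
\rl{\Gamma \vdash \ul{\forall x\,A}}{\Gamma \vdash \ul{(t/x)A}}{\forall_e}
\]
\[
\rl{\Gamma \vdash \ul{(t/x)A}}{\Gamma \vdash \ul{\exists x\,A}}{\exists_i}
\qquad
\rl{\Gamma \vdash \ul{\exists x\,A} \quad \Gamma, A \vdash C}
   {\Gamma \vdash C}{\exists_e,\ x \notin FV(\Gamma, C)}
\]
\caption{Natural deduction modulo. An underlined proposition may be replaced by
any congruent one. The {\em major} premise of an elimination is the first one.}
\label{rules}
\end{figure}

The deduction rules are in Figure \ref{rules}. We call an instance of a rule
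{\em plain} if its underlined propositions are left as they are written. Any
instance becomes plain when some right-hand sides are replaced by congruent
ones. A plain introduction or elimination has the form
\begin{equation}\label{rule}
\frac{\Gamma, \Theta_1 \vdash A_1 \quad \cdots \quad
      \Gamma, \Theta_n \vdash A_n}{\Gamma \vdash A_0}
\end{equation}
where $\Theta_i$ is empty or consists of one discharged hypothesis. As always
in natural deduction, for any context $\Delta$ and substitution $\sigma$,
\begin{equation}\label{replay}
\frac{\Delta, \sigma\Theta_1 \vdash \sigma A_1 \quad \cdots \quad
      \Delta, \sigma\Theta_n \vdash \sigma A_n}{\Delta \vdash \sigma A_0}
\end{equation}
is an instance of the same rule, provided that, for $\forall_i$ and
$\exists_e$, $\sigma x$ is a fresh variable. This proviso can always be met by
changing $\sigma$ at $x$. The change does not affect $\Gamma$, $A_0$ or the
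quantified proposition, as $x$ is free in none of them.

\subsection{Truth Values Algebras}

\begin{definition}[Full truth values algebra]
A {\em full truth values algebra} consists of a set $B$, elements $\ttop$ and
$\tbot$, binary operations $\tand$, $\tor$, $\timp$, maps $\tfa$ and $\tex$
from $\wp(B)$ to $B$, and a set $B^+ \subseteq B$ of {\em positive} values that
is closed under intuitionistic deduction.
\end{definition}

The closure conditions are listed in \cite[Definition 1]{TVA}. In a full
algebra they only require certain elements to be in $B^+$. They therefore hold
when $B^+ = B$, which is the only case we use.

\begin{definition}[Ordered and complete algebra]
Such an algebra is {\em ordered and complete} if $B$ is equipped with a
complete lattice order, with top $\ttop$ and bottom $\tbot$, for which $B^+$ is
upward closed, $\timp$ is anti-monotone in its first argument and monotone in
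its second, and the other operations are monotone.\footnote{For $\tfa$ and
$\tex$, families of truth values are compared pointwise. In \cite{TVA}, a set
$E$ is below $F$ when each element of $E$ is below some element of $F$. For
$\tfa$ this relation has to be dualized, or even $\{0,1\}$ would not be
ordered. The operations defined below are monotone in this sense too.}
\end{definition}

\subsection{Models And Super-Consistency}

\begin{definition}[Model]
A {\em structure} valued in a full algebra has a non-empty domain $M$ for each
sort, and interprets function symbols by functions on the domains and predicate
symbols by functions into $B$. For an assignment $\phi$, the denotations
$\interp{t}_\phi$ and $\interp{A}_\phi$ are computed with these functions and
the operations of the algebra. In particular
\[
\interp{A \circ B}_\phi =
\interp{A}_\phi \mathbin{\tilde{\circ}} \interp{B}_\phi,
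\qquad
\interp{\mathsf{Q}x\,A}_\phi =
\tilde{\mathsf{Q}}\,\{\interp{A}_{\phi + (d/x)} \mid d \in M\}.
\]
The structure is a {\em model} of a theory if, under every assignment, the
axioms have positive denotations and congruent expressions have equal
denotations.
\end{definition}

By the usual structural inductions, $\interp{A}_\phi$ only depends on the
values of $\phi$ on $FV(A)$, and
$\interp{(t/x)A}_\phi = \interp{A}_{\phi + (\interp{t}_\phi/x)}$.

\begin{definition}[Super-consistency]
A theory is {\em super-consistent} if every full, ordered and complete truth
values algebra carries a model of it.
\end{definition}

\section{Cut Elimination}\label{sec:ce}

From now on, we fix a super-consistent theory.

\subsection{The Algebra Of Sequents}

\begin{definition}[Neutral and cut-free proofs]
A proof is {\em neutral} if it does not end with an introduction. It is
{\em cut-free} if the major premise of each of its eliminations is derived by a
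neutral subproof. We write $\Cf$ for the set of sequents that have a cut-free
proof, and $\Ne$ for the set of those that have a neutral cut-free proof.
\end{definition}

These are the cut-free proofs of \cite{DH12}. A {\em weakening} of
$\Gamma \vdash A$ is any sequent $\Delta \vdash B$ with
$\Gamma \subseteq \Delta$ and $A \equiv B$. This relation is reflexive and
transitive.

\begin{proposition}[Weakening]\label{weak}
The sets $\Ne$ and $\Cf$ are closed under weakening.
\end{proposition}

\begin{proof}
We show, by induction on a proof of $\Gamma \vdash A$, that if
$\sigma\Gamma \subseteq \Delta$ and $\sigma A \equiv B$, then $\Delta \vdash B$
has a proof with the same tree of rule names. This is clear for the axiom rule.
Otherwise, make the last rule plain and form (\ref{replay}), with the fresh
variable, if any, not free in $B$. In Figure \ref{rules}, the right-hand side
of each conclusion is underlined or is a schematic letter. So we can make it
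$B$, changing the right-hand sides of the premises only up to $\equiv$. The
induction hypothesis gives these premises.
\end{proof}

\begin{definition}[The algebra of sequents]\label{alg}
Let $S$ be the set of all sets of sequents $a$ that are closed under weakening
and satisfy $\Ne \subseteq a \subseteq \Cf$. For an arbitrary set of sequents
$X$, let
\[
\fit{X} = \Ne \cup \{ s \in \Cf \mid
\text{every weakening of $s$ is in $X$} \}.
\]
Let $\ttop = \fit{\text{all sequents}} = \Cf$ and
$\tbot = \fit{\varnothing} = \Ne$. For $a, b \in S$ and $E \subseteq S$, each
value in the left column below is $\fit{X}$, where $X$ is the set of the
sequents $\Gamma \vdash C$ such that $C$ has a decomposition of the form shown
that satisfies the condition shown.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
a \tand b & C \equiv A \wedge B &
  (\Gamma \vdash A) \in a \text{ and } (\Gamma \vdash B) \in b\\
a \tor b & C \equiv A \vee B &
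  (\Gamma \vdash A) \in a \text{ or } (\Gamma \vdash B) \in b\\
a \timp b & C \equiv A \imp B &
  (\Gamma \vdash A) \in a \text{ implies } (\Gamma \vdash B) \in b\\
\tfa\,E & C \equiv \forall x\,A &
  (\Gamma \vdash (t/x)A) \in e \text{ for all $t$ and all $e \in E$}\\
\tex\,E & C \equiv \exists x\,A &
  (\Gamma \vdash (t/x)A) \in e \text{ for some $t$ and some $e \in E$}
\end{array}
\]
\end{definition}

\begin{proposition}\label{tva}
With these operations, $S^+ = S$ and the inclusion order, $S$ is a full,
ordered and complete truth values algebra.
\end{proposition}

\begin{proof}
By Proposition \ref{weak} and the transitivity of weakening, $\fit{X}$ is in
$S$ whatever $X$ is. The set $S$ has top $\Cf$ and bottom $\Ne$ and is closed
under non-empty intersections, so it is a complete lattice. Finally, $\fit{X}$
is monotone in $X$, and the five conditions are monotone in $a$, $b$ and $e$,
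except that the third is anti-monotone in $a$.
\end{proof}

Hence the theory has a model valued in $S$, and we fix one. This is our only
use of super-consistency.

\subsection{Forcing}

\begin{definition}[Forcing]
A {\em valuation} $\rho$ maps each variable to a pair $v = (t,d)$ formed with
any term and any element of the domain. We write $\rho A$ for the result of
substituting the first components in $A$, and $\interp{A}_\rho$ for the
denotation of $A$ under the second components, and likewise for terms. We let
\[
\Delta \Vdash_\rho A \quad\text{iff}\quad
(\Delta \vdash \rho A) \in \interp{A}_\rho ,
\]
and $\Delta \Vdash_\rho \Gamma$ iff $\Delta \Vdash_\rho A$ for all $A$ in
$\Gamma$. For a non-atomic proposition, the relation $\models$ applies the
truth table of the main symbol to the forcing of the components:
\[
\begin{array}{lcl}
\Delta \models_\rho \top & & \text{always},\\
\Delta \models_\rho \bot & & \text{never},\\
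\Delta \models_\rho A \wedge B & \text{iff} &
  \Delta \Vdash_\rho A \text{ and } \Delta \Vdash_\rho B,\\
\Delta \models_\rho A \vee B & \text{iff} &
  \Delta \Vdash_\rho A \text{ or } \Delta \Vdash_\rho B,\\
\Delta \models_\rho A \imp B & \text{iff} &
  \Delta \Vdash_\rho A \text{ implies } \Delta \Vdash_\rho B,\\
\Delta \models_\rho \forall x\,A & \text{iff} &
  \Delta \Vdash_{\rho + (v/x)} A \text{ for all pairs } v,\\
\Delta \models_\rho \exists x\,A & \text{iff} &
  \Delta \Vdash_{\rho + (v/x)} A \text{ for some pair } v.
\end{array}
\]
\end{definition}

\begin{proposition}\label{forcing}
\leavevmode
\begin{enumerate}
\item[(a)] $(\Delta \vdash \rho A) \in \Ne$ implies $\Delta \Vdash_\rho A$,
which implies $(\Delta \vdash \rho A) \in \Cf$.
\item[(b)] If $\Delta \Vdash_\rho A$, $\Delta \subseteq \Delta'$ and
$A \equiv A'$, then $\Delta' \Vdash_\rho A'$.
\item[(c)] If $A$ is not atomic, then $\Delta \Vdash_\rho A$ if and only if
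either $(\Delta \vdash \rho A) \in \Ne$, or
\[
(\Delta \vdash \rho A) \in \Cf \quad\text{and}\quad
\Delta' \models_\rho A \text{ for all } \Delta' \supseteq \Delta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Points (a) and (b) hold because $\interp{A}_\rho$ is in $S$ and congruent
propositions have the same denotation. For (c), write
$\interp{A}_\rho = \fit{X}$ as in Definition \ref{alg}, and consider a
weakening $\Delta' \vdash C$ of $\Delta \vdash \rho A$. By Proposition
\ref{inj}, and as the elements of $S$ are closed under $\equiv$, the condition
defining $X$ does not depend on the decomposition chosen for $C$. For the
decomposition $C \equiv \rho A$, this condition is $\Delta' \models_\rho A$. So
(c) is the definition of $\fit{X}$.
\end{proof}

\begin{definition}[Adequate sequent]
A sequent $\Gamma \vdash A$ is {\em adequate} if, for all $\Delta$ and $\rho$,
$\Delta \Vdash_\rho \Gamma$ implies $\Delta \Vdash_\rho A$.
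\end{definition}

The next proposition says that the rules agree with the truth tables. Its proof
stays in one context $\Delta$ and involves neither $\Ne$ nor $\Cf$.

\begin{proposition}[Truth tables]\label{tables}
Assume that the premises of the plain instance (\ref{rule}) are adequate and
that $\Delta \Vdash_\rho \Gamma$.
\begin{itemize}
\item If the rule is an introduction, then $\Delta \models_\rho A_0$.
\item If it is an elimination and $\Delta \models_\rho A_1$, then
$\Delta \Vdash_\rho A_0$.
\end{itemize}
\end{proposition}

\begin{proof}
A premise $\Gamma \vdash A$ gives $\Delta \Vdash_\rho A$, and a premise
$\Gamma, A \vdash B$ gives that $\Delta \Vdash_\rho A$ implies
$\Delta \Vdash_\rho B$. So for $\top_i$, $\wedge_i$, $\vee_i$, $\imp_i$ and
$\wedge_e$ the claim is read off the definition of $\models$. For $\imp_e$ it
is modus ponens, for $\vee_e$ it is reasoning by cases, and for $\bot_e$ it is
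vacuous.

For $\forall_e$ and $\exists_i$, note that $\Delta \Vdash_\rho (t/x)A$ is the
same as $\Delta \Vdash_{\rho + (v/x)} A$ with $v = (\rho t, \interp{t}_\rho)$.
For $\forall_i$ and $\exists_e$, $x$ is not free in $\Gamma$, so the last
premise applies to $\rho + (v/x)$ for every $v$. This settles $\forall_i$. For
$\exists_e$, take for $v$ a witness of $\Delta \models_\rho \exists x\,A$. We
get $\Delta \Vdash_{\rho + (v/x)} C$, and $x$ is not free in $C$.
\end{proof}

\subsection{Cut Elimination}

\begin{proposition}[Adequacy]\label{adequacy}
Every provable sequent is adequate.
\end{proposition}

\begin{proof}
We show that the rules preserve adequacy, using points (a), (b) and (c) of
Proposition \ref{forcing}. By (b) it is enough to consider plain instances, and
the axiom rule is then trivial. So consider an instance (\ref{rule}) with
adequate premises, and let $\Delta \Vdash_\rho \Gamma$. We must show
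$\Delta \Vdash_\rho A_0$.

For $\forall_i$ and $\exists_e$, neither the hypothesis nor the goal depends on
$\rho(x)$, so we may assume that its first component is a fresh variable. Then
(\ref{replay}), with $\rho$ for $\sigma$, is an instance of the same rule.
{\em All its premises are in $\Cf$.} Indeed,
$\Delta, \rho\Theta_i \Vdash_\rho \Gamma$ by (b), and
$\Delta, \rho\Theta_i \Vdash_\rho \Theta_i$ by (a) and the axiom rule. Hence
$\Delta, \rho\Theta_i \Vdash_\rho A_i$ by adequacy, and
$(\Delta, \rho\Theta_i \vdash \rho A_i) \in \Cf$ by (a).
\begin{itemize}
\item If the rule is an introduction, (\ref{replay}) shows that
$(\Delta \vdash \rho A_0) \in \Cf$. Every $\Delta' \supseteq \Delta$ satisfies
$\Delta' \Vdash_\rho \Gamma$ by (b), hence $\Delta' \models_\rho A_0$ by
Proposition \ref{tables}. We conclude by (c).
\item If it is an elimination, its major premise gives
$\Delta \Vdash_\rho A_1$, and (c) leaves two cases. If
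$(\Delta \vdash \rho A_1) \in \Ne$, then (\ref{replay}) shows that
$(\Delta \vdash \rho A_0) \in \Ne$, and we conclude by (a). If
$\Delta \models_\rho A_1$, we conclude by Proposition \ref{tables}. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Cut elimination]\label{main}
In natural deduction modulo a super-consistent theory, every provable sequent
has a cut-free proof.
\end{theorem}

\begin{proof}
Let $\Gamma \vdash A$ be provable, and let $\rho$ map each variable $x$ to a
pair $(x,d)$, with $d$ arbitrary. By the axiom rule and Proposition
\ref{forcing}(a), $\Gamma \Vdash_\rho \Gamma$. By Proposition \ref{adequacy},
$\Gamma \Vdash_\rho A$. By Proposition \ref{forcing}(a) again,
$(\Gamma \vdash A) \in \Cf$.
\end{proof}

\begin{remark}
Confluence is used only through Proposition \ref{inj}, and it cannot simply be
dropped. The rules $R \longrightarrow P \wedge P$ and
$R \longrightarrow Q \wedge Q$ have a model in every algebra: interpret $P$ and
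$Q$ by $\ttop$, and $R$ by $\ttop \tand \ttop$. The sequent $P \vdash Q$ is
proved by $\wedge_i$ followed by $\wedge_e$. It has no cut-free proof, because
$P$ and $Q$ are congruent only to themselves: no introduction concludes $Q$,
and the only neutral cut-free proof in the context $P$ is the axiom
$P \vdash P$.
\end{remark}

\section{Application And Comparison}\label{sec:disc}

\subsection{Simple Type Theory}

Simple type theory is super-consistent \cite{TVA}, so Theorem \ref{main}
applies to it. Its model in $S$ has domains $M_\iota = \{0\}$, $M_o = S$ and
$M_{T \rightarrow U} = M_U^{M_T}$. A variable of sort $o$ thus ranges over the
pairs of a term and an element of $S$.

These pairs resemble the $V$-complexes of Takahashi and Prawitz
\cite{Takahashi,Prawitz}, a connection already made in \cite{DH07}. They are
subject to no compatibility condition. An element of $S$ lies between $\Ne$ and
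$\Cf$ for all right-hand sides at once, so it may be paired with any term.

\subsection{Comparison}

The proof by normalization \cite{TVA,DW} needs proof-terms, their reduction and
the closure properties of reducibility candidates. None of these appears here.

The proof of \cite{DH12} has four parts, which we list with the numbering of
its arXiv version.
\begin{enumerate}
\item Four properties of truth values are proved by induction on their
construction, with a case for each operation (Proposition 5 there).
\item An algebra of contexts is defined and shown to be a complete Heyting
algebra (Propositions 7 to 9).
\item Seven equalities relate the two algebras, with a neutral and a
non-neutral case for the eliminations (Proposition 10).
\item A second model is built and the soundness theorem is applied to it
(Propositions 11 to 13 and Theorem 1).
\end{enumerate}
The shortest earlier route we know is to prove Tait's lemma directly in the
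same algebra, as indicated in \cite{Conv} and in the remark after Theorem 1 of
\cite{DH12}. This trades parts 2 and 4 for an induction on proofs, but it keeps
part 1 and the case analysis of part 3.

The operator $\fit{\cdot}$ deals with these two remaining parts. Part 1 becomes
the observation that $\fit{X} \in S$ for {\em every} set $X$, so that no
induction on truth values is made. The proofs built connective by connective in
parts 1 and 3 are all replaced by the one use of (\ref{replay}) in Proposition
\ref{adequacy}. Larger contexts are also handled by $\fit{\cdot}$, so
implication is no harder than conjunction. What remains of part 3 is
Proposition \ref{tables}, which is the verification one makes for two-valued
models.

\subsection{Conclusion}

Apart from the model in $S$ and the injectivity of the connectives, cut
elimination rests on two properties of the deduction rules: they can be applied
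again after a substitution and a change of context, and they agree with the
truth tables. Like that of \cite{DH12}, our proof gives the existence of
cut-free proofs. For the termination of proof reduction, one still needs the
argument of \cite{TVA,DW}.

\begin{thebibliography}{99}

\bibitem{Aczel}
P.~Aczel. Saturated intuitionistic theories. In {\em Contributions to
Mathematical Logic}, North-Holland, 1--11, 1968.

\bibitem{AH}
L.~Allali and O.~Hermant. Semantic A-translations and super-consistency entail
classical cut elimination. In {\em LPAR 2013}. arXiv:1401.0998.

\bibitem{AHS}
T.~Altenkirch, M.~Hofmann, and T.~Streicher. Categorical reconstruction of a
reduction free normalization proof. In {\em Category Theory and Computer
Science}, LNCS 953, Springer, 1995.

\bibitem{BHH}
A.~Brunel, O.~Hermant, and C.~Houtmann. Orthogonality and Boolean algebras for
deduction modulo. In {\em TLCA 2011}, LNCS 6690, Springer, 2011.

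\bibitem{TVA}
G.~Dowek. Truth values algebras and proof normalization. In {\em TYPES 2006},
LNCS 4502, Springer, 2007. arXiv:2305.07311.

\bibitem{Conv}
G.~Dowek. On the convergence of reduction-based and model-based methods in
proof theory. arXiv:2305.01439.

\bibitem{DHK}
G.~Dowek, T.~Hardin, and C.~Kirchner. Theorem proving modulo. {\em Journal of
Automated Reasoning}, 31, 2003.

\bibitem{DH07}
G.~Dowek and O.~Hermant. A simple proof that super-consistency implies cut
elimination. In {\em RTA 2007}, LNCS 4533, Springer, 2007.

\bibitem{DH12}
G.~Dowek and O.~Hermant. A simple proof that super-consistency implies cut
elimination. {\em Notre Dame Journal of Formal Logic}, 53(4):439--456, 2012.
arXiv:2304.10975.

\bibitem{DW}
G.~Dowek and B.~Werner. Proof normalization modulo. {\em The Journal of
Symbolic Logic}, 68(4):1289--1316, 2003.

\bibitem{Gallier}
J.~Gallier. Proving properties of typed $\lambda$-terms using realizability,
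covers, and sheaves. {\em Theoretical Computer Science}, 142(2):299--368, 1995.

\bibitem{GH}
H.~Geuvers and T.~Hurkens. Deriving natural deduction rules from truth tables.
In {\em ICLA 2017}, LNCS 10119, Springer, 2017.

\bibitem{Girard}
J.-Y.~Girard. Une extension de l'interpr\'etation de G\"odel \`a l'analyse, et
son application \`a l'\'elimination des coupures dans l'analyse et la th\'eorie
des types. In {\em Second Scandinavian Logic Symposium}, North-Holland, 63--92,
1971.

\bibitem{Kleene}
S.~C.~Kleene. Disjunction and existence under implication in elementary
intuitionistic formalisms. {\em The Journal of Symbolic Logic}, 27:11--18,
1962.

\bibitem{Prawitz}
D.~Prawitz. Hauptsatz for higher order logic. {\em The Journal of Symbolic
Logic}, 33:452--457, 1968.

\bibitem{Tait}
W.~W.~Tait. Intensional interpretations of functionals of finite type I.
{\em The Journal of Symbolic Logic}, 32:198--212, 1967.

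\bibitem{Takahashi}
M.~Takahashi. A proof of cut-elimination theorem in simple type theory.
{\em Journal of the Mathematical Society of Japan}, 19:399--410, 1967.

\end{thebibliography}

\end{document}
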